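\documentclass[12pt,fleqn]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\X}{\mathcal{X}}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\bp}{\bar\psi}

\title{A characterization of the strong ratio limit property\\ for birth-death processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We determine which discrete-time birth-death processes have the {\em strong ratio limit property}. The main step is an estimate that needs no regularity assumption: the even moments of a random walk measure agree, up to the factors $1/12$ and $4$, with those of an explicit discrete measure made of largest zeros of the random walk polynomials and their Christoffel numbers. The strong ratio limit property holds if and only if the corresponding sum over smallest zeros is asymptotically negligible, and also if and only if a long loop of the process contains a holding step with probability tending to one. As an application we show that the property cannot be characterized by a test with a nonnegative series in the transition probabilities. In particular, the characterization conjectured by van Doorn and Schrijner, and again by van Doorn and Szwarc, fails.

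\section{Introduction}

Let $\X:=\{X(n),~n\ge0\}$ be a Markov chain on $\{0,1,\dots\}$ that moves from $j$ to $j+1$, $j$ and $j-1$ with probabilities $p_j$, $r_j$ and $q_j$. We suppose that $p_j>0$, $q_{j+1}>0$, $r_j\ge0$, $q_0=0$ and, until the last section, $p_j+q_j+r_j=1$. The {\em random walk polynomials} of this birth-death process are given by $Q_0=1$ and
\[
xQ_j(x)=q_jQ_{j-1}(x)+r_jQ_j(x)+p_jQ_{j+1}(x),\quad j\ge0.
\]
By Karlin and McGregor \cite{KM}, the $n$-step transition probabilities are
\[
P_{ij}(n)=\pi_j\int x^nQ_i(x)Q_j(x)\psi(dx),\qquad \pi_j:=\frac{p_0\cdots p_{j-1}}{q_1\cdots q_j},
\]
where the {\em random walk measure} $\psi$ is the probability measure making the polynomials $\vp_j:=\sqrt{\pi_j}Q_j$ orthonormal. We write $\eta$ for the largest point of its support, and
\[
\rho_N(x):=\Big\{\sum_{j<N}\vp_j^2(x)\Big\}^{-1},\quad N\ge1,
\]
for its {\em Christoffel functions}.

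One says that $\X$ has the {\em strong ratio limit property} (SRLP) if $P_{ij}(n)/P_{kl}(n)$ converges as $n\to\infty$ for all $i,j,k,l$. The question of which processes have this property goes back to \cite{KM}. Sufficient conditions were found there and, for wider classes of chains, by Orey \cite{O}, Pruitt \cite{P} and Kesten \cite{K}. Van Doorn and Schrijner \cite{DS} proved that the SRLP is equivalent to
\begin{equation}\label{Cn}
C_n(\psi):=\frac{\int_{[-1,0)}(-x)^n\psi(dx)}{\int_{(0,1]}x^n\psi(dx)}\to0 .
\end{equation}
Since $\psi$ is seldom known, one wants a condition on the parameters or on the polynomials; this problem is restated in \cite{D}. In the formulation of van Doorn and Szwarc \cite{DSz}, the best sufficient condition available is
\begin{equation}\label{conj}
\lim_{N\to\infty}\frac{\rho_N(-\eta)}{\rho_N(\eta)}=0 .
\end{equation}
Its necessity was conjectured in \cite{DS} and \cite{DSz}, and proved in \cite{DSz} under regularity conditions on the parameters and on the density of $\psi$.

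We will solve the problem for all birth-death processes. The answer does involve Christoffel functions, but they have to be evaluated at extreme zeros instead of at $\pm\eta$. Let $x_N$ be the largest zero of $Q_N$ and $\la_N:=\rho_N(x_N)$ its Christoffel number, and put $x_\infty:=\eta$, $\la_\infty:=\psi(\{\eta\})$. Define
\begin{equation}\label{Nk}
N_0:=0,\qquad N_{k+1}:=\sup\{N>N_k:~\rho_{N_k+1}(x_N)\le2\la_N\},
\end{equation}
stopping if the value $\infty$ occurs. (The set always contains $N_k+1$.) With $x_+:=\max(x,0)$ let
\begin{equation}\label{Sn}
S_n(\psi):=\sum_{k\ge1}\la_{N_k}(x_{N_k})_+^n,\quad n\ge1 .
\end{equation}
Let $\bp$ be the reflection of $\psi$ in the origin, so that $S_n(\bp)$ is built in the same way from the smallest zeros of the polynomials $Q_N$. We will show that
\begin{equation}\label{I1}
\tfrac1{12}S_n(\psi)\le P_{00}(n)\le4S_n(\psi),\quad n=2,4,\dots,
\end{equation}
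for every birth-death process, and that
\begin{equation}\label{I2}
\X\text{ has the SRLP}~\Longleftrightarrow~\lim_{n\to\infty}\frac{S_n(\bp)}{S_n(\psi)}=0 .
\end{equation}
We also give a probabilistic form of this criterion. Unlike \eqref{conj}, the criterion does not amount to the divergence of a nonnegative series in the parameters, and we prove that no condition of that kind can be correct.

The estimate \eqref{I1} seems to be new. Familiar two-sided bounds for return probabilities require control of volume growth (see, for example, \cite{De,Cr}). Bounds with absolute constants are known for the Stieltjes transform of the spectral measure of a string (see \cite{KW}), but one needs a Tauberian hypothesis to extract individual moments from them. In contrast, \eqref{I1} holds however fast or irregularly $P_{00}(n)$ decays.

Section \ref{pre} recalls the facts we need. In Section \ref{zeros} we prove some inequalities for extreme zeros that hold for general measures. They are applied to $P_{00}(n)$ in Section \ref{ret} and to $C_n(\psi)$ in Section \ref{asy}. Section \ref{res} contains the characterization and its consequences, and Section \ref{conc} two extensions.

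\section{Preliminaries}\label{pre}

\subsection{Polynomials and quadrature}

In this subsection and in Section \ref{zeros}, $\psi$ may be any probability measure with bounded infinite support; the definitions \eqref{Nk} and \eqref{Sn} make sense in that generality. The following facts can be found in \cite{F,S}.

The orthonormal polynomials satisfy $x\vp_j=a_{j-1}\vp_{j-1}+r_j\vp_j+a_j\vp_{j+1}$, with $a_j>0$ and $\vp_{-1}=0$. Let $J$ be the symmetric tridiagonal matrix with diagonal $(r_j)$ and off-diagonal $(a_j)$, so that $(J^n)_{ij}=\int x^n\vp_i\vp_j\,d\psi$. For a birth-death process $a_j=\sqrt{p_jq_{j+1}}$. Passing to $\bp$ replaces $r_j$ by $-r_j$. The Christoffel-Darboux identity reads
\begin{equation}\label{CD}
(x-y)\sum_{j<N}\vp_j(x)\vp_j(y)=a_{N-1}\big(\vp_N(x)\vp_{N-1}(y)-\vp_{N-1}(x)\vp_N(y)\big).
\end{equation}
The zeros of $\vp_N$ are the eigenvalues of the restriction $J_N$ of $J$ to $\{0,\dots,N-1\}$. The sequence $x_N$ increases strictly to $\eta$, and $x>x_N$ if and only if $\vp_j(x)>0$ for all $j\le N$. Moreover, $\rho_N(x)\downarrow\psi(\{x\})$.

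The {\em Gauss rule} $G_N(f):=\sum\rho_N(\xi)f(\xi)$, where $\xi$ runs over the zeros of $\vp_N$, equals $f(J_N)_{00}$. It equals $\int f\,d\psi$ for polynomials of degree at most $2N-1$. We put $G_0:=0$. For $z>x_N$ there is also a {\em Radau rule}, exact up to degree $2N$, with nodes $y_1<\dots<y_N<z$ that strictly interlace with the zeros of $\vp_N$, and with weight $\rho_{N+1}(z)$ at $z$.

\subsection{Strong ratio limit property and asymptotic aperiodicity}

For a random walk measure one has $\mathrm{supp}(\psi)\subset[-\eta,\eta]$ and $0\le r_j<\eta$ (see \cite[Section 2.1]{DSz}). We will use the following result, \cite[Theorem 3.1]{DS}.

\begin{theorem}\label{DSth}
The process $\X$ has the SRLP if and only if $C_n(\psi)\to0$. In that case $P_{ij}(n)/P_{kl}(n)$ tends to $\pi_jQ_i(\eta)Q_j(\eta)/(\pi_lQ_k(\eta)Q_l(\eta))$.
\end{theorem}

The process is {\em normalized} if $\eta=1$. The matrix $J/\eta$ always belongs to a normalized process. Replacing $J$ by $J/\eta$ does not change $N_k$, $\la_N$, $C_n(\psi)$, the ratio in \eqref{I2}, or the law of the process on $[0,n]$ given $X(0)=X(n)=0$.

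By \cite[Proposition 1]{DSz} the limit in \eqref{conj} exists and equals $\lim_N\vp_N^2(\eta)/\vp_N^2(-\eta)$. For a normalized process it vanishes if and only if
\begin{equation}\label{AA}
\sum_{j\ge0}\frac1{p_j\pi_j}\sum_{k\le j}r_k\pi_k=\infty,
\end{equation}
and this is the condition for {\em asymptotic aperiodicity} \cite[Section 2.3]{DSz}.

\section{Inequalities for extreme zeros}\label{zeros}

Define a probability distribution and a unit vector by
\[
\mu_N(j):=\la_N\vp_j^2(x_N),\qquad v_N(j):=\sqrt{\mu_N(j)},\quad 0\le j<N,
\]
both being zero for $j\ge N$. Thus $v_N$ is the positive eigenvector of $J_N$. For $K<N$ we have $\mu_N([0,K])=\la_N/\rho_{K+1}(x_N)$, so \eqref{Nk} is a rule about medians: if $N_{k+1}$ is finite, then
\begin{equation}\label{med}
\mu_{N_{k+1}}([0,N_k])\ge\tfrac12,\qquad \mu_N([0,N_k])<\tfrac12\quad\text{for }N>N_{k+1}.
\end{equation}
The first inequality says that
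\begin{equation}\label{two}
\rho_{N_k+1}(x_{N_{k+1}})\le2\la_{N_{k+1}}.
\end{equation}
This also holds if $N_{k+1}=\infty$. Indeed, for fixed $L$ there are then arbitrarily large $N$ with $\rho_{N_k+1}(x_N)\le2\rho_L(x_N)$, and we let first $N$ and then $L$ tend to infinity.

Let $\mathcal I$ be the set $\{N_1,N_2,\dots\}$, in which a final element $\infty$, if there is one, is replaced by an arbitrary integer larger than its predecessor. Since $\la_N\ge\rho_N(\eta)\ge\la_\infty$ and $x_N\to\eta$, it suffices, when bounding a sum such as \eqref{Sn} from above, to bound the corresponding sum over $\mathcal I$ independently of that integer. For $f\in L^2(\psi)$ put
\[
\hat f(j):=\int f\vp_j\,d\psi,\qquad \sigma_N(f):=\sum_{j<N}\hat f(j)\vp_j(x_N).
\]
Our first lemma expresses that the vectors $v_N$, $N\in\mathcal I$, are almost orthogonal.

\begin{lemma}\label{bessel}
We have $\sum_{N\in\mathcal I}\la_N\sigma_N(f)^2\le12\int f^2d\psi$.
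\end{lemma}
\begin{proof}
Let $K\le L<N$. By \eqref{CD} the ratio $\vp_j(x_N)/\vp_j(x_L)$ increases with $j<L$. Hence $\mu_N$ conditioned on $[0,L)$ is stochastically larger than $\mu_L$, that is,
\[
\mu_N([0,K))\le\mu_N([0,L))\,\mu_L([0,K)).
\]
Suppose that $K<N$ are $2d$ places apart in $\mathcal I$. By iteration and \eqref{med} we get $\mu_N([0,K))\le2^{-d}$, so $0\le\langle v_K,v_N\rangle\le2^{-d/2}$ by the Cauchy-Schwarz inequality. Split $\mathcal I$ into the elements in even and in odd places. For each class the Gram matrix of the vectors $v_N$ has row sums, and therefore norm, at most $1+2\sum_{d\ge1}2^{-d/2}<6$. So $\sum_{N\in\mathcal I}\langle\hat f,v_N\rangle^2\le12\|\hat f\|^2$. Finally, $\langle\hat f,v_N\rangle=\sqrt{\la_N}\,\sigma_N(f)$ and $\|\hat f\|^2\le\int f^2d\psi$.
\end{proof}

\begin{lemma}\label{over}
We have $\sigma_N(f)\ge f(x_N)$ in each of the following cases:\\
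$(a)$ $f\in C^{N+1}(\mathbb R)$ and $f^{(N+1)}\ge0$;\\
$(b)$ $f(x)=x^d$ with $d\ge1$ an integer, and $r_j\ge0$ for all $j$.
\end{lemma}
\begin{proof}
With square brackets denoting divided differences, \eqref{CD} gives
\[
\sigma_N(f)-f(x_N)=a_{N-1}\vp_{N-1}(x_N)\int f[x_N,x]\,\vp_N(x)\,\psi(dx),
\]
and the factor in front is positive. In case $(a)$, subtract from $f[x_N,x]$ its Lagrange interpolant at the zeros $\xi_1,\dots,\xi_N$ of $\vp_N$. This does not change the integral, and the integrand becomes
\[
f[x_N,\xi_1,\dots,\xi_N,x]\,\vp_N(x)\prod_i(x-\xi_i)\ge0 .
\]
In case $(b)$ the integral equals $\sum_{l<d}x_N^{d-1-l}(J^l)_{0N}$, and $x_N\ge r_0\ge0$.
\end{proof}

For an inequality in the other direction we use the interpolation method of Markov, Stieltjes and Posse (see \cite[Section I.5]{F}).

\begin{lemma}\label{radau}
If $F\in C^{2M-1}(\mathbb R)$ and $F,F',\dots,F^{(2M-1)}$ are nonnegative, then
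\[
G_M(F)\le2\sum_{k\ge1}\la_{N_k}F(x_{N_k}).
\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{incr}
G_L(F)-G_N(F)\le\rho_{N+1}(z)F(z),\quad 0\le N<L\le M,~z\ge x_L .
\end{equation}
For $N=0$ this holds because $F$ is nondecreasing. For $N\ge1$ let $R$ be the Radau rule with nodes $y_1,\dots,y_N,z$. Let $H$, of degree at most $2N$, interpolate $F$ doubly at each $y_i$ and simply at $z$. Then $F(x)-H(x)$ is a nonnegative multiple of $(x-z)\prod(x-y_i)^2$, so $F\le H$ on $(-\infty,z]$. Therefore
\[
G_L(F)\le G_L(H)=\int H\,d\psi=R(H)=R(F).
\]
Next let $U$, of degree at most $2N-1$, interpolate $F$ at the points $y_i$ and at the zeros of $\vp_N$. Both $R$ and $G_N$ are exact for $U$, whence
\[
R(F)-G_N(F)=\rho_{N+1}(z)\big(F(z)-U(z)\big).
\]
As $z$ exceeds all interpolation points, every term in Newton's formula for $U(z)$ is nonnegative. This proves \eqref{incr}.

Now apply \eqref{incr} with $N=N_k$, $L=\min(N_{k+1},M)$ and $z=x_{N_{k+1}}$, use \eqref{two}, and sum over those $k$ for which $N_k<M$.
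\end{proof}

\section{Bounds for $P_{00}(n)$}\label{ret}

From here on $\psi$ is again a random walk measure. Lemma \ref{radau} does not apply to $F(x)=x^n$, but a coupling argument supplies a substitute for \eqref{incr}.

\begin{lemma}\label{couple}
For $0\le N<L$ and $n\ge1$ we have $G_L(x^n)-G_N(x^n)\le2\rho_{N+1}(x_L)x_L^n$.
\end{lemma}
\begin{proof}
The case $N=0$ is clear, as $x_L$ is the spectral radius of the nonnegative matrix $J_L$. Let $N\ge1$, so that $x_L>0$. The chain $Y$ on $\{0,\dots,L-1\}$ with transition probabilities $J_{ij}v_L(j)/(x_Lv_L(i))$ has stationary distribution $\mu_L$. Expanding $(J_L^n)_{00}$ and $(J_N^n)_{00}$ over paths, we find
\begin{align*}
G_L(x^n)-G_N(x^n)&=x_L^n\Pr\{Y_n=0,~Y_t=N\text{ for some }t<n\mid Y_0=0\}\\
&\le x_L^n\sup_{s\ge1}\Pr\{Y_s=0\mid Y_0=N\}.
\end{align*}
Now start $Y$ at $N$, and let $Z$ be an independent stationary copy of the chain. Move the two in turn, producing the pairs
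\[
(Y_0,Z_0),~(Y_1,Z_0),~(Y_1,Z_1),~\dots,~(Y_s,Z_s).
\]
Each move changes the difference of the coordinates by at most one. So if $Z_0\le N$ and $Y_s=0$, some pair has equal coordinates. Condition on the history up to the first such pair. If it is of the form $(Y_l,Z_l)$, then $\{Y_s=0\}$ and $\{Z_s=0\}$ have the same conditional probability. If it is of the form $(Y_{l+1},Z_l)$, the same is true of $\{Y_s=0\}$ and $\{Z_{s-1}=0\}$. Consequently
\[
\mu_L([0,N])\Pr\{Y_s=0\mid Y_0=N\}\le\Pr\{Z_s=0\}+\Pr\{Z_{s-1}=0\}=2\la_L .
\]
Since $\la_L/\mu_L([0,N])=\rho_{N+1}(x_L)$, the lemma follows.
\end{proof}

\begin{theorem}\label{return}
For every birth-death process and every even $n\ge2$,
\[
\tfrac1{12}S_n(\psi)\le P_{00}(n)\le4S_n(\psi).
\]
The upper bound also holds for odd $n$.
\end{theorem}
\begin{proof}
The lower bound follows from Lemmas \ref{bessel} and \ref{over}$(b)$ with $f(x)=x^{n/2}$. For the upper bound, note that $G_L(x^n)=P_{00}(n)$ for large $L$. Apply Lemma \ref{couple} with $N=N_k$ and $L=N_{k+1}$ (letting $L\to\infty$ if $N_{k+1}=\infty$), use \eqref{two}, and sum over $k$.
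\end{proof}

\section{Asymptotic results for $C_n(\psi)$}\label{asy}

The two propositions of this section are invariant under normalization, so we assume $\eta=1$. Write
\[
A_n:=\int x_+^n\,d\psi,\qquad \bar A_n:=\int x_+^n\,d\bp,\qquad m_n:=P_{00}(n)=A_n+(-1)^n\bar A_n ,
\]
so that $C_n(\psi)=\bar A_n/A_n$. Both $A_n$ and $\bar A_n$ are nonincreasing. As $1\in\mathrm{supp}(\psi)$, any interval $[-1+\eps,1-\eps]$ contributes a vanishing fraction of $A_n$ and of $m_{2n}$. Hence
\begin{equation}\label{slow}
A_{n+1}/A_n\to1,\qquad m_{2n+2}/m_{2n}\to1 .
\end{equation}
For odd $n$ we have $\bar A_n\le A_n$, because $m_n\ge0$. It follows that $C_n(\psi)$ is bounded and that $m_n=O(A_n)$.

Theorem \ref{return} does not separate $A_n$ from $\bar A_n$, and its proof relies on $r_j\ge0$, which fails for $\bp$. This is where Lemmas \ref{over}$(a)$ and \ref{radau} are needed.

\begin{proposition}\label{CS}
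As $n\to\infty$,
\[
\tfrac1{24}C_n(\psi)-o(1)\le\frac{S_n(\bp)}{S_n(\psi)}\le24\,C_n(\psi)+o(1).
\]
\end{proposition}
\begin{proof}
Since $C_n(\psi)$ is bounded, it suffices to show for $\nu=\psi$ and $\nu=\bp$ that
\begin{equation}\label{edge}
\tfrac1{12}S_n(\nu)-o(A_n)\le\int x_+^n\,d\nu\le2S_n(\nu)+o(A_n).
\end{equation}
In this proof zeros, Christoffel numbers, quadrature rules and norms refer to $\nu$.

First let $n=2d$ with $d\ge4$, and put
\[
g(x):=x_+^d,\qquad f(x):=\tfrac12x^{d-3}(1+x),\qquad e(x):=x^{2d-6}(1-x^2).
\]
The function $\frac12(1+x)-x_+^3$ is Lipschitz on $[-1,1]$ and vanishes at $\pm1$. So, with an absolute constant $c$,
\[
(f-g)^2\le ce,\qquad |f^2-g^2|\le ce\quad\text{on }[-1,1].
\]
By \eqref{slow}, $\int e\,d\nu=m_{n-6}-m_{n-4}=o(A_n)$. The rule $G_d$ has its nodes in $[-1,1]$ and is exact for $f^2$ and $e$. Together with Lemma \ref{radau}, applied to $F=x_+^{2d}$ and $M=d$, this gives
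\[
\int g^2d\nu\le G_d(g^2)+2c\int e\,d\nu\le2S_n(\nu)+o(A_n).
\]
If $N\le d-2$, then $g(x_N)\le\sigma_N(g)$ by Lemma \ref{over}$(a)$. If $N>d-2=\deg f$, then $g(x_N)\le|f(x_N)|=|\sigma_N(f)|$. In both cases $g(x_N)\le|\sigma_N(g)|+|\sigma_N(f-g)|$. Lemma \ref{bessel} and the triangle inequality now yield
\[
S_n(\nu)\le12\big(\|g\|+\|f-g\|\big)^2=12\int g^2d\nu+o(A_n).
\]
This proves \eqref{edge} for even $n$.

By \eqref{slow}, replacing $n$ by $n\pm1$ changes $\int x_+^nd\nu$ by $o(A_n)$. Since $S_{n+1}(\nu)\le S_n(\nu)\le S_{n-1}(\nu)$, the odd case follows.
\end{proof}

We next relate $C_n(\psi)$ to the paths of the process. A {\em holding step} is a transition from a state to itself. For even $n$ let
\[
B_n:=\Pr\{\text{none of the first $n$ steps is a holding step}\mid X(0)=X(n)=0\}.
\]

\begin{proposition}\label{hold}
We have $C_n(\psi)\to0$ if and only if $B_{2n}\to0$.
\end{proposition}
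\begin{proof}
Let $J^\circ$ be $J$ with its diagonal removed, and $m_n^\circ:=((J^\circ)^n)_{00}$. Then $B_n=m_n^\circ/m_n$. Since $\|J^\circ\|\le\|J\|=1$, the sequence $m^\circ_{2n}$ is nonincreasing.

A {\em skeleton} is a path $\ga=(\ga_0,\dots,\ga_l)$ from $0$ to $0$ with steps $\pm1$; its length $l$ is even. Let $w(\ga)$ be the product of the entries of $J$ along its steps, and $\Lambda(\ga):=\sum_{i=0}^lr_{\ga_i}$. Sorting closed paths by the skeleton that remains when their holding steps are deleted, we get $m_t=\sum_\ga c_\ga(t)$, where
\[
\sum_tc_\ga(t)s^t=w(\ga)s^l\prod_{i=0}^l(1-r_{\ga_i}s)^{-1}.
\]
In particular $c_\ga(l)=w(\ga)$ and $c_\ga(l+1)=w(\ga)\Lambda(\ga)$. As $r_j<1$, we may put $s=-1$ and obtain
\begin{equation}\label{wt}
e^{-\Lambda(\ga)}w(\ga)\le\tilde w(\ga):=\sum_t(-1)^tc_\ga(t)\le\frac{w(\ga)}{1+\Lambda(\ga)} .
\end{equation}
The sequence $c_\ga$ is a shifted convolution of geometric sequences, hence log-concave and unimodal. Let $\tau(\ga)\ge l$ be its first mode.

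For every $L>0$ there is an integer $H=H(L)$ such that
\begin{equation}\label{mode}
\Lambda(\ga)\le L~\Rightarrow~\tau(\ga)\le l+H .
\end{equation}
Indeed, such a skeleton visits only states $j$ with $r_0+\dots+r_j\le L$, and on these states $r_j\le r^*$ for some $r^*\in(0,1)$. For fixed $s\in(1,1/r^*)$ we then have $c_\ga(l+h)\le w(\ga)s^{-h}\exp(sL/(1-sr^*))$, which is less than $c_\ga(l)$ for large $h$.

Let $n$ and $D$ be even and $I:=\{n,\dots,n+D\}$. An alternating sum of monotone nonnegative terms is bounded in modulus by its largest term. If $\tau(\ga)\notin I$ we apply this to the sum over $I$, and otherwise to the two tails outside $I$. So, up to an error of at most $c_\ga(n)+c_\ga(n+D)$, the sum $\sum_{t\in I}(-1)^tc_\ga(t)$ equals $0$ in the first case and $\tilde w(\ga)$ in the second. Summing over $\ga$, and using $0\le\sum_{t\in I}(-1)^tA_t\le m_n$ and $m_t\le m_n$ for $t\ge n$, we obtain
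\begin{equation}\label{key}
\Big|\sum_{t\in I}\bar A_t-\sum_{\ga:\,\tau(\ga)\in I}\tilde w(\ga)\Big|\le3m_n .
\end{equation}
In the rest of the proof $n\to\infty$ through even values.

Suppose that $B_n\to0$. If $\Lambda(\ga)>L$, then $\tilde w(\ga)\le c_\ga(\tau(\ga))/L$ by \eqref{wt}. Treating the other skeletons by \eqref{mode}, we get from \eqref{key}
\[
(D+1)\bar A_{n+D}\le3m_n+\frac{D+1}{L}m_n+\sum_{t=n-H}^{n+D}m_t^\circ .
\]
By \eqref{slow}, $\limsup\bar A_n/m_n\le3/(D+1)+1/L$. As $D$ and $L$ are arbitrary, $C_n(\psi)\to0$ along even $n$, and then along all $n$ by \eqref{slow}.

Conversely, suppose that $C_n(\psi)\to0$, and let $D>H$. If $\Lambda(\ga)>L$, then $w(\ga)\le c_\ga(l+1)/L$. Treating the other skeletons by \eqref{wt} and \eqref{mode}, we get
\[
\frac{D-H}2\,m^\circ_{n+D}\le\sum_{t=n}^{n+D-H}m_t^\circ\le\frac{D+1}Lm_n+e^L\sum_{\ga:\,\tau(\ga)\in I}\tilde w(\ga).
\]
By \eqref{key} the last sum is at most $(3+o(1))m_n$. Letting first $n$ and then $D$ tend to infinity gives $\limsup B_n\le2/L$, and $L$ is arbitrary.
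\end{proof}

\section{Results}\label{res}

Theorem \ref{DSth} and Propositions \ref{CS} and \ref{hold} together prove our main theorem.

\begin{theorem}\label{main}
For a birth-death process $\X$ with random walk measure $\psi$ the following are equivalent:\\
$(i)$ $\X$ has the strong ratio limit property;\\
$(ii)$ $S_n(\bp)/S_n(\psi)\to0$ as $n\to\infty$;\\
$(iii)$ given $X(0)=X(2n)=0$, the probability of a holding step among the first $2n$ steps tends to one as $n\to\infty$.
\end{theorem}

The series in \eqref{AA} is the expected number of holding steps of the process started at $0$. So asymptotic aperiodicity concerns holding steps along the unconditioned path, whereas the SRLP concerns holding steps along a long loop. The two can differ, because a loop may remain in a trap much longer than the unconditioned path does. We now use criterion $(ii)$ to find the exact threshold in a family of this kind.

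Fix a sufficiently small absolute constant $\delta>0$. For $b=(b_k)$ in $\Omega:=\prod_{k\ge0}[0,\delta4^{-k}]$ define $J$ by
\begin{equation}\label{fam}
a_{2k}=\al_k:=1-2^{-k-1},\qquad a_{2k+1}=\eps_k:=\delta e^{-4^k},\qquad r_{2k}=r_{2k+1}=b_k .
\end{equation}

\begin{theorem}\label{family}
For each $b\in\Omega$ the matrix \eqref{fam} belongs to a normalized birth-death process $\X_b$, whose parameters depend continuously on $b$. None of these processes satisfies \eqref{conj}, while
\[
\X_b\text{ has the SRLP}~\Longleftrightarrow~\lim_{k\to\infty}8^kb_k=\infty .
\]
\end{theorem}
\begin{proof}
To treat $\psi$ and $\bp$ together we assume at first only that $|b_k|\le\delta4^{-k}$. We write $\asymp$ for equality up to factors bounded away from $0$ and $\infty$.

{\em The polynomials.} Let $k\ge1$ and $1-\frac342^{-k}\le x\le1$. For $l<k$ we have
\begin{equation}\label{gap}
2^{-l-1}\ge x-\al_l\ge2^{-l-1}\big(1-\tfrac322^{l-k}\big)\ge2^{-l-3}.
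\end{equation}
The ratios $u_j:=a_j\vp_{j+1}(x)/\vp_j(x)$ satisfy $u_0=x-r_0$ and $u_j=x-r_j-a_{j-1}^2/u_{j-1}$. If $l=0$ or $u_{2l-1}\ge2^{-l-3}$, then, with absolute implied constants, $u_{2l}=x+O(\delta4^{-l})$ and
\[
u_{2l}u_{2l+1}=(x-b_l)u_{2l}-\al_l^2=(x^2-\al_l^2)\big(1+O(\delta2^{-l})\big).
\]
For small $\delta$ this gives $u_{2l+1}\ge2^{-l-4}$, so by induction these relations hold for all $l<k$. Multiplying them, and using \eqref{gap}, $2\al_l\le x+\al_l\le2$ and $\prod\al_l>0$, we get
\begin{equation}\label{phi}
\vp_j(x)>0~~(j\le2k),\qquad \vp_{2k}(x)^{-2}\asymp W_k:=\prod_{l<k}4^l\eps_l^2 .
\end{equation}
In particular $x_{2k}<1-\frac342^{-k}$ for all $k\ge1$, so that $\eta\le1$.

{\em Zeros and Christoffel numbers.} Let $N\in\{2k+2,2k+3\}$ with $k$ large. Deleting the entries $\eps_{k-1}$ and $\eps_k$ changes $J_N$ by at most $\eps_{k-1}$ in norm. What remains is the direct sum of $J_{2k}$, a block with eigenvalues $b_k\pm\al_k$, and possibly the single entry $b_{k+1}$. Its largest eigenvalue $\al_k+b_k$ exceeds all others by at least $2^{-k-3}$. Since $2^k\eps_{k-1}\to0$, the usual perturbation bounds for symmetric matrices give
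\begin{equation}\label{zero}
x_N=\al_k+b_k+O(\eps_{k-1}),\qquad \mu_N(2k)\to\tfrac12,\qquad\mu_N(2k+1)\to\tfrac12 .
\end{equation}
Hence $\eta=1$, and $\la_N=\mu_N(2k)/\vp_{2k}^2(x_N)\asymp W_k$ by \eqref{phi}.

By \eqref{zero} the sequence \eqref{Nk} does not terminate. For every large $k$ it contains $2k+2$ or $2k+3$. Otherwise we would have $N_i\le2k+1$ and $N_{i+1}\ge2k+4$ for some $i$, and the first inequality in \eqref{med} would contradict \eqref{zero}.

{\em The sums.} Let $T_k(n)$ be the contribution of the indices $2k+2$ and $2k+3$ to \eqref{Sn}. As $k\to\infty$ we have, uniformly in $n$,
\begin{equation}\label{cross}
\log\frac{T_k(n)}{T_{k-1}(n)}=2^{-k-1}\big\{(1+o(1))\,n-(1+o(1))\,8^k\big\}.
\end{equation}
For large $n$ choose $K$ with $\frac128^K\le n<\frac128^{K+1}$. Then \eqref{cross} is at most $-4^k/5$ for $k>K$, and at least $4^k$ for $k_0\le k<K$, where $k_0$ is a fixed index. The finitely many earlier terms involve smaller zeros and are $O(T_{k_0}(n))$. So the whole sum is $\asymp T_{K-1}(n)+T_K(n)$. Note also that $n\eps_{K-2}\to0$.

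{\em Conclusion.} Now let $b\in\Omega$. Taking $x=1$, the numbers $p_j:=u_j$, $q_{j+1}:=a_j^2/u_j$ and $r_j$ define the normalized process $\X_b$, and they are continuous in $b$. Applying \eqref{phi} to $b$ and $-b$ gives $\vp_{2k}^2(1)\asymp\vp_{2k}^2(-1)$, so the limit in \eqref{conj} is positive. Applying the estimate of the sums to $b$ and $-b$ gives
\[
\frac{S_n(\bp)}{S_n(\psi)}\asymp
\frac{W_{K-1}(\al_{K-1}-b_{K-1})^n+W_K(\al_K-b_K)^n}{W_{K-1}(\al_{K-1}+b_{K-1})^n+W_K(\al_K+b_K)^n}.
\]
The right-hand side is at most $\exp(-n\min(b_{K-1},b_K))$, which tends to zero if $8^kb_k\to\infty$. Suppose instead that $8^Kb_K$ is bounded along a subsequence, and take $n=2\cdot8^K$. By \eqref{cross} the second term dominates the denominator, so the ratio is at least a constant times $((\al_K-b_K)/(\al_K+b_K))^n$. This stays away from zero. Theorem \ref{main} completes the proof.
\end{proof}

The choice $b_k=\delta4^{-k}$ gives a normalized process that has the SRLP but is not asymptotically aperiodic. Thus the conjecture of \cite{DS} and Conjectures 1 and 2 of \cite{DSz} are false. In fact \eqref{AA} cannot be repaired by choosing a better series. By a {\em series test} we mean a condition $\sum_jt_j=\infty$ or $\sum_jt_j<\infty$, where each $t_j$ is a nonnegative continuous function of finitely many one-step transition probabilities.

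\begin{corollary}
No finite logical combination of series tests is equivalent to the SRLP for normalized birth-death processes.
\end{corollary}
\begin{proof}
A series test defines a $G_\delta$ or an $F_\sigma$ subset of $\Omega$, so a finite combination defines a countable union of $G_\delta$ sets. Consider the continuous map $\mathbb N^{\mathbb N}\to\Omega$ given by $b_k=\min(\omega_k8^{-k},\delta4^{-k})$. By Theorem \ref{family}, the preimage of the set of $b$ for which $\X_b$ has the SRLP is $\{\omega:\omega_k\to\infty\}$. This set is $\boldsymbol\Pi^0_3$-complete \cite[Section 23.A]{Ke}, and hence is not a countable union of $G_\delta$ sets.
\end{proof}

\section{Concluding remarks}\label{conc}

Theorems \ref{return} and \ref{main} hold without change when killing is allowed, that is, when $p_j+q_j+r_j\le1$. The proof of Theorem \ref{return} uses only that $J$ is bounded and nonnegative. As for Theorem \ref{main}, the matrix $J/\eta$ still belongs to a normalized process without killing \cite[Section 7]{DSz}. Passing to that process multiplies each ratio $P_{ij}(n)/P_{kl}(n)$ by a constant and leaves conditions $(ii)$ and $(iii)$ unchanged.

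Finally, the role of the extreme zeros is not peculiar to random walk measures. Let $\psi$ be any probability measure with bounded infinite support. Lemmas \ref{bessel} and \ref{over}$(a)$ with $f(x)=e^{tx/2}$, and Lemma \ref{radau} with $F(x)=e^{tx}$ and $M\to\infty$, give
\[
\frac1{12}\sum_{k\ge1}\la_{N_k}e^{tx_{N_k}}\le\int e^{tx}\psi(dx)\le2\sum_{k\ge1}\la_{N_k}e^{tx_{N_k}},\quad t\ge0 .
\]
This contains the analogue of Theorem \ref{return} for continuous-time birth-death processes with bounded rates.

\end{document}
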